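\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,parskip}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\uV}{\underline{V}}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title{Algorithm Transparency as Regulation: All or Nothing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quotation}
\noindent{\small\textsc{Abstract}.
A regulator can inspect a platform's search algorithm and control what consumers are told about it, but cannot ban, fine, or alter anything. The platform offers any number of products to consumers with arbitrary search costs and learning technologies. We characterize what the regulator can guarantee, over all transparency rules. If some equilibrium under opacity leaves no group of consumers that the platform would rather serve in the open, then that equilibrium survives every rule. Otherwise, and in particular whenever the platform values transparency, a finite rule pushes its profit in \emph{every} equilibrium arbitrarily close to an explicit floor, and any tie-free outcome above the floor can be made the unique equilibrium outcome. The floor can be far below the profit under opacity. If search signals are noisy, few consumers are captive, and the platform cannot sell its favorite product to everyone, then labels alone induce it to show each consumer her best match.}
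\end{quotation}

\newpage

\textit{Sunlight is said to be the best of disinfectants; electric light the most efficient policeman.}
\begin{flushright}---Brandeis (1914), Chapter V\end{flushright}

\section{Introduction}

Regulators who worry that platforms steer consumers toward profitable products often ask for transparency instead of dictating rankings. Article 27 of the Digital Services Act, for example, obliges platforms to explain their recommender systems. Boleslavsky, Jungbauer and Shadmehr (2026, henceforth BJS) show why this approach may disappoint. An algorithm that consumers understand is a commitment, and the platform uses that commitment to persuade. In their two-product market, transparency never hurts the platform and sometimes hurts consumers. Extending it from product order to recommendations erases whatever consumers had gained.

BJS compare three regimes. A regulator faces a wider question: among all ways of informing consumers about an algorithm, which is best, and how much can it achieve? In particular, can transparency discipline a platform, or can it only empower one?

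We answer these questions in a general search market. The number of products, the joint distribution of match values, and the distribution of search costs and signal technologies are unrestricted. The regulator inspects the algorithm and attaches a label to each display that it produces. A label may describe the algorithm fully, partly, noisily, or not at all, and consumers may receive different labels. The platform remains free to run any algorithm. We credit a rule only with what it delivers in all of its equilibria.

One might expect the platform's profit under opacity to limit what the regulator can do, since the platform can always carry on as before. This is correct for rules that certify some algorithms and say nothing about the rest (Proposition \ref{prop:cert}). It is wrong in general.

Our main result, Theorem \ref{thm:main}, divides markets into two classes. Call an equilibrium under opacity \emph{skim-proof} if there is no group of consumers from whom the platform could earn more by serving them separately and openly. A skim-proof equilibrium survives every rule, so the regulator can guarantee nothing better. If there is no such equilibrium, the regulator can do almost as much as one who dictates the algorithm. Its only constraint is that the platform must keep what it could earn from maximally skeptical consumers. Every outcome that leaves the platform more, and does not rest on consumer indifference, is the unique equilibrium outcome of a finite rule. This second case applies whenever full transparency is worth anything to the platform, however little.

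The consequences are sharpest when no search signal is conclusive. The platform can then count only on its captive consumers. If they are few, and if the platform cannot sell its most profitable product to everyone under opacity, then some rule implements the consumers' first best (Proposition \ref{prop:noisy}).

The proof turns the platform's demand for credibility against it. The rule offers a small amount of certification on terms that the platform cannot refuse, whatever consumers believe. Accepting the offer changes what the other labels mean, which makes a further offer attractive. Each step is profitable at current beliefs, yet the steps together lead down to the floor.

\textbf{Related Literature.} We build on BJS and on the theory of signaling with commitment in Boleslavsky and Shadmehr (2025), which extends Kamenica and Gentzkow (2011). The search environment descends from Armstrong, Vickers and Zhou (2009) and Hagiu and Jullien (2011). Nocke and Rey (2024) and Janssen et al.\ (2026) study informative rankings, and Gao and Ma (2026) study the effects of cheaper verification by consumers. In these papers, what consumers observe about the algorithm is not an object of design.

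Several papers study particular forms of imperfect commitment, including Bagwell (1995), Lipnowski, Ravid and Shishkin (2022), and Lin and Liu (2024). Whitmeyer (2019) lets the receiver design what she sees of the sender's message. The closest work to ours is Bizzotto, Hinnosaar and Vigier (2022), who vary what a follower learns about a leader's one-dimensional action. They characterize the outcomes that arise in \emph{some} equilibrium, and Proposition \ref{prop:cert} is a counterpart of their Corollary 1. In their framework, a simultaneous-move equilibrium remains an equilibrium of any subgame that contains it. Our problem is to eliminate all such equilibria.

Our construction borrows three ideas. Unraveling through small profitable steps is familiar from Abreu and Matsushima (1992) and Basu (1994). Offers that matter although they are never taken up appear in Monderer and Tennenholtz (2004). Ali et al.\ (2022) design certification to make skepticism the only equilibrium. Those arguments have payments to work with. Here the only currency is consumers' beliefs, which must be correct in equilibrium. Finally, skim-proofness is related to the blocking conditions of Farrell (1993) and Koessler and Skreta (2023), and to the role of selective disclosure in Dai, Fudenberg and Pei (2026).

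\section{Model}\label{sec:model}

\paragraph{Market.} A platform offers finitely many products to a unit mass of consumers. A consumer's state $\omega$ is drawn from a finite set $\Omega$ according to a full-support prior $\mu$, and determines her value $u_i(\omega)$ for each product $i$. The platform observes the state and the consumer does not. A sale of product $i$ earns commission $k_i\in[0,1]$. Each consumer is shown a \emph{display} $d$ from a finite set $D$. A display pairs a layout, such as a prominent product or a complete ranking, with a payoff-irrelevant recommendation. There are at least $|\Omega|$ recommendations, as in Section 5 of BJS.

\paragraph{Learning and Search.} Each consumer has a private type, drawn independently of $\omega$ from an arbitrary distribution. Her type determines her search costs and the distribution of the signals that she observes on encountering products. Costs are bounded and signals take finitely many values. After any display, she therefore chooses among finitely many search plans. Each plan gives her an expected payoff, and gives the platform an expected commission, in each state. We place no other restriction on search.

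\paragraph{Algorithms and Rules.} An \emph{algorithm} $\Pi$ maps each state to a finite lottery over pairs $(d,z)$. Here $z\in\{0,1,2,\dots\}$ is an internal \emph{tag}, such as the name of the module or experimental arm that produced the display. An algorithm is \emph{untagged} if $z=0$ always. A \emph{rule} maps each triple $(\Pi,d,z)$ to a finite lottery over \emph{labels}.

Under \emph{opacity} the label is constant. Under \emph{full transparency} it reports $\Pi$ and $z$. Disclosure of product order alone, summary statistics, noisy audits, and badges on individual listings are also rules. Our positive results use only the following class.

\begin{definition}[\textbf{Finite Rules}]
A finite rule consists of a finite list of algorithms, none of them untagged, and a finite lottery over labels. If the platform uses a listed algorithm, each consumer's label is her tag. Otherwise her label is drawn from the lottery.
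\end{definition}

\paragraph{Timing.} There are three stages.
\begin{itemize}
\item[(i)] \textit{Regulation}: The regulator publicly commits to a rule.
\item[(ii)] \textit{Design}: The platform chooses an algorithm, which consumers do not observe.
\item[(iii)] \textit{Search}: Each consumer sees her own display and label, searches, and makes her purchase decision.
\end{itemize}

\paragraph{Discussion.} The regulator cannot prohibit an algorithm, change a display, or make transfers. It knows nothing about a consumer's state beyond what the algorithm's output reveals. In particular, if the platform uses an untagged algorithm, labels are independent of the state given the display.

\section{Preliminaries}\label{sec:prelim}

\subsection{Search and prominence}

A \emph{segment} is a vector $y\in\R^\Omega_+$ that gives a mass of consumers in each state. Write $|y|=\sum_\omega|y(\omega)|$. If $y\ne0$, consumers who know that they belong to $y$ hold posterior $y/|y|$. A \emph{response} is a vector $f\in[0,1]^\Omega$ that gives the expected commission in each state, averaged over types. The profit from segment $y$ is then $f\cdot y$.

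Each type uses a fixed priority order among plans that give her the same payoff in every state. Call $y$ \emph{regular} for display $d$ if it has full support and, apart from such duplicates, almost every type has a unique optimal plan. Let $f_d(y)$ be the resulting response. At other segments, consumers may behave as they would at nearby regular segments, in any proportions. The set of possible responses is thus
\[
F_d(y)=\conv\big\{\textstyle\lim_n f_d(y_n):\ y_n\to y,\ y_n\text{ regular}\big\}.
\]
This convention allows mixing by indifferent consumers, and discards only behavior that cannot be produced by perturbing beliefs. In the market of BJS it gives exactly the responses in their Lemma 1. Let $v_d(y)=\max\{f\cdot y: f\in F_d(y)\}$.

\begin{lemma}[\textbf{Responses}]\label{lem:responses}
The correspondence $F_d$ has a closed graph and nonempty convex values, and $F_d(\alpha y)=F_d(y)\subseteq F_d(0)$ for all $\alpha>0$. Regular segments are dense, and $F_d(y)=\{f_d(y)\}$ at each of them. For every $y$ there are regular $y_n\to y$ with $v_d(y_n)\to v_d(y)$.
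\end{lemma}

\subsection{Belief-based approach}

A \emph{channel} is a pair consisting of a display and a label. Under a given rule, each algorithm sends a segment to each channel, and these segments sum to $\mu$.

An \emph{equilibrium} consists of a finite lottery over algorithms, together with a belief $\nu$ and a response in $F_d(\nu)$ at every channel that some algorithm reaches. Each algorithm in the lottery maximizes profit given the responses. On path, beliefs follow Bayes' rule. Off path, the belief lies in the closed convex hull of the posteriors that algorithms reaching the channel would induce there. Off-path beliefs are therefore unrestricted under opacity. A channel is \emph{certified} if only one algorithm reaches it; there the belief is correct whether or not the channel is on path.

An \emph{outcome} is a finite list $(d_m,y_m,f_m)$ with $y_m\neq0$, $\sum_m y_m=\mu$ and $f_m\in F_{d_m}(y_m)$. Its profit is $\sum_m f_m\cdot y_m$. We identify outcomes that differ only by splitting a segment proportionally. Every equilibrium induces an outcome. An outcome is \emph{tie-free} if each $F_{d_m}(y_m)$ is a singleton, and \emph{regular} if each $y_m$ is regular. Regular outcomes are tie-free, and they approximate all outcomes (Lemma \ref{lem:approx}).

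Let $V^*$ be the highest profit of any outcome. It is the platform's profit under full transparency, which BJS call joint design. It equals the concave envelope of the upper semicontinuous function $\max_d v_d$, evaluated at $\mu$. By the usual concavification argument, it is attained with at most $|\Omega|$ segments, and there is a vector $\psi\ge0$ with
\begin{equation}\label{eq:psi}
\psi\cdot\mu=V^*\qquad\text{and}\qquad v_d(y)\le\psi\cdot y\quad\text{for all }d,y.
\end{equation}

Let $V^o$ be the highest equilibrium profit under opacity, and let $V^{\min}$ be the infimum of profit over outcomes. The platform's \emph{security profit} is what it can earn when every display is interpreted as unfavorably as possible:
\begin{equation}\label{eq:security}
V^s=\max_{\substack{x_d\ge0\\ \sum_d x_d=\mu}}\ \sum_d\min_{g_d\in F_d(0)}g_d\cdot x_d
=\min_{(g_d)\in\prod_d F_d(0)}\ \sum_\omega\mu(\omega)\max_d g_d(\omega).
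\end{equation}
The second equality is the minimax theorem. The \emph{floor} is $\uV=\max\{V^s,V^{\min}\}$.

\begin{lemma}[\textbf{Profit Bounds}]\label{lem:bounds}
An equilibrium exists under opacity, and $V^o$ is attained. Under every rule, every equilibrium has profit in $[\uV,V^*]$.
\end{lemma}

\section{Equilibrium Algorithms}\label{sec:equilibrium}

\subsection{Certification}

We begin with a natural benchmark. A \emph{certification rule} is a finite rule in which all channels of listed algorithms are certified, and all unlisted algorithms receive the same blank label.

\begin{proposition}[\textbf{Equilibrium Under Certification}]\label{prop:cert}
Every certification rule has an equilibrium with profit at least $V^o$. Every tie-free outcome with profit above $V^o$ is the unique equilibrium outcome of a certification rule.
\end{proposition}

Certification lets the regulator divide the gains from commitment. It cannot touch the rents that the platform earns under opacity, because a blank label leaves consumers free to trust the platform as they did before.

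\subsection{General rules}

Consider an equilibrium under opacity with responses $(f_d)$. In state $\omega$ the platform earns $w(\omega)=\max_d f_d(\omega)$, so it earns $w\cdot y$ from a segment $y$. If it could separate that segment, show it display $d$, and prove to its members who they are, it could earn $v_d(y)$ instead.

\begin{definition}[\textbf{Skim-Proofness}]
An equilibrium under opacity is skim-proof if $v_d(y)\le w\cdot y$ for all displays $d$ and segments $y$.
\end{definition}

Summing over the segments of any outcome shows that a skim-proof equilibrium has profit $V^*$. Hence none exists when $V^o<V^*$.

\begin{theorem}[\textbf{All or Nothing}]\label{thm:main}\leavevmode
\begin{itemize}
\item[(i)] If some equilibrium under opacity is skim-proof, then its outcome is an equilibrium outcome under every rule, and it gives the platform $V^*$.
\item[(ii)] Otherwise, for every $\bar V>\uV$ there is a finite rule that has an equilibrium and all of whose equilibria have profit below $\bar V$. Moreover, every tie-free outcome with profit above $\uV$ is the unique equilibrium outcome of some finite rule.
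\end{itemize}
\end{theorem}

By Lemma \ref{lem:bounds}, the floor in part (ii) cannot be lowered. The theorem holds at every full-support prior and requires no genericity assumption on payoffs. The rule behind part (ii) has three components.

\paragraph{Skimming.} The rule first offers to certify a small segment of the platform's choice. The rest of the traffic keeps the labels that an unlisted algorithm would receive. Since no equilibrium is skim-proof, the platform always takes one of these offers in preference to an unlisted algorithm. Each offer requires it to run a still smaller share of traffic at a loss. Its profit is therefore bounded away from $V^*$.

\paragraph{Levels.} The rule also lists a sequence of \emph{levels}, each with its own labels, whose profits decline slowly from about $V^*$ to about $\uV$. Each level sends a trickle of representative traffic to the labels of the next level, so consumers trust those labels. It also sends a trickle of unfavorable traffic to the labels of all earlier levels. Once the platform has left a level, its labels are discredited and returning is unprofitable.

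\paragraph{Descent.} The platform must still be willing to move to a less profitable level. When no equilibrium is skim-proof, there are segments $y^+$ and $y^-$ with a wedge between them: replacing $y^+$ by $y^-$ costs the platform strictly more after consumers react than before. Each level carries $y^+$ on a few \emph{side} labels. The rule offers to compensate the platform, in certified traffic, for replacing $y^+$ by $y^-$ on one of them. The platform accepts and consumers react. The rule then buys the label out at its reduced value. After this has happened on every side label, the level is worth less than the next one, whose side labels are still trusted.

The main difficulty is that the platform can randomize. A small probability on later levels might erode trust just enough to halt the descent, and partly eroded trust might even raise profit. We handle both problems by spreading each level over many labels and showing that only a small fraction of them can be disturbed at once.

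\section{The Right Kind of Transparency}\label{sec:right}

Let consumer welfare be any weighted average of the types' expected payoffs. The welfare that a rule \emph{guarantees} is the infimum over its equilibria; we disregard rules that have none.

\begin{corollary}[\textbf{Optimal Transparency}]\label{cor:optimal}
Suppose $V^o<V^*$. The supremum of guaranteed welfare over all rules equals the supremum of welfare over outcomes with profit at least $\uV$. Finite rules approach it.
\end{corollary}

Designing transparency therefore reduces to a persuasion problem with one participation constraint. The platform's incentive constraints disappear, although the regulator never restricts its choice.

\paragraph{Noisy Search.} The floor takes a simple form in the following class of markets. Any product can be made prominent. The consumer encounters the prominent product for free, may pay to encounter the others in any order, and buys one that she has encountered. A share $h\in[0,1)$ of consumers are captives, who always buy the prominent product. The others have search costs in $(0,\bar c\,]$. We call the market \emph{noisy} if two conditions hold.
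\begin{itemize}
\item[(i)] The likelihood ratios of signal histories across states are uniformly bounded.
\item[(ii)] Each state has a unique best product. A product $A$ with $k_A=1$ is best in some state $\omega_A$. A product $B$ with $k_B=0$ is best by a margin greater than $\bar c$ in some state $\omega_B$.
\end{itemize}
In the \emph{first best}, each consumer is shown her best product and buys it without searching. Let $V^{fb}$ be the resulting profit.

\begin{proposition}[\textbf{First Best}]\label{prop:noisy}
In a noisy market, $V^s=h$, and an equilibrium under opacity is skim-proof if and only if its profit is $1$. If $V^o<1$ and $h<V^{fb}$, then the first best is the unique equilibrium outcome of a finite rule. If $h>V^{fb}$, it is not an equilibrium outcome of any rule.
\end{proposition}

With no captives, the condition $h<V^{fb}$ always holds. Labels alone then deliver the first best, unless the platform can already earn its top commission from every consumer.

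\paragraph{An Example.} Product $B$ is worth $1/2$. Product $A$ is worth $1$ with probability $1/3$, and $0$ otherwise. There are no captives, and the search cost is $1/10$. An encounter with $A$ yields a favorable signal with probability $9/10$ if $A$ is good and $1/2$ if it is bad.

Under opacity there is an equilibrium in which $A$ is always prominent. The consumer buys it after a favorable signal, since her posterior $9/19$ exceeds $2/5$, and otherwise moves on to $B$. Hence $V^o\ge19/30$. Also $V^o<1$, because she can secure $2/5>1/3$ by always buying $B$.

An outcome that sells $A$ with probability at least $19/30$ gives the consumer at most $\frac13+\frac{11}{30}\cdot\frac12=\frac{31}{60}$. Neither full transparency nor any certification rule can guarantee more. By Proposition \ref{prop:noisy}, a finite rule guarantees her first-best payoff of $\frac{40}{60}$, and cuts the platform's profit to $1/3$.

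\begin{remark}[\textbf{The Two-Product Market}]\label{rem:bjs}
In the market of BJS, let $\mu_1$ be the prior that $A$ is the better match, $r$ the probability of a conclusive signal, and $\theta_A$ the belief at which a searcher stops at $A$. If $\mu_1\ge\theta_A$, always making $A$ prominent is skim-proof, and no rule eliminates it. If $\mu_1<\theta_A$, part (ii) of Theorem \ref{thm:main} applies with $\uV=V^o=h+(1-h)r\mu_1$. In particular, the first best is the unique equilibrium outcome of a finite rule whenever $h/(1-r(1-h))<\mu_1<\theta_A$.
\end{remark}

Because $\uV=V^o$ in that range, certification already attains the bound in their market. This coincidence depends on signals being conclusive, and it fails in the example above.

\section{Discussion}

\paragraph{Transparency Regulations.} Full transparency hands the platform credibility for free, and the platform spends it on persuasion. Theorem \ref{thm:main} shows that the same credibility, rationed by the regulator, is enough to control the platform. Two features separate our rule from ordinary disclosure. Certification can cover part of the platform's traffic, and the remaining traffic shares its labels with algorithms that are not certified at all. These features let the regulator change what the absence of a certificate means.

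\paragraph{Beyond Search.} The proof of Theorem \ref{thm:main} uses only Lemma \ref{lem:responses} and the supply of recommendations. It therefore applies, under the same convention on ties, to any signaling or cheap-talk game with finitely many states and actions and at least as many free messages as states. The sender's payoff may depend on the state. If the sender values commitment, a party that controls the verification of his strategy can hold him arbitrarily close to his floor in every equilibrium.

\paragraph{Limitations.} The theorem identifies the limits of transparency, and the rule that reaches them is not a practical proposal. It uses many labels and detailed knowledge of the market. It also requires that consumers do not pool their labels and that the platform has no other source of commitment. We do not know how much of the gap between $V^o$ and $\uV$ can be closed by simple rules, or by a regulator who does not know the commissions.

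\newpage
\newpage
\section*{Appendix}

\subsection*{Proofs for Section \ref{sec:prelim} (Preliminaries)}

\begin{proof}[Proof of Lemma \ref{lem:responses}]
For each type, ties between plans with distinct payoff vectors occur on finitely many hyperplanes. By Fubini's theorem, almost every $y$ is regular. Regularity and $f_d$ are invariant to scaling. If $y$ and $y_n\to y$ are regular, then almost every type eventually uses the same plan at $y_n$ as at $y$. Dominated convergence gives $f_d(y_n)\to f_d(y)$, so $F_d(y)=\{f_d(y)\}$.

The correspondence of limit points has a closed graph in $\R^\Omega_+\times[0,1]^\Omega$. By Carath\'eodory's theorem, so does its convex hull. The inclusion in $F_d(0)$ follows from scale invariance. Finally, the maximum defining $v_d(y)$ is attained at a limit point, which gives the last assertion.
\end{proof}

We will repeatedly use one consequence: if $y$ is regular, all responses at segments near $y$ are near $f_d(y)$.

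\begin{lemma}[\textbf{Approximation}]\label{lem:approx}
For any display, every full-support segment is a finite sum of regular segments. Every outcome is approximated by regular outcomes, both in profit and, uniformly, in the payoff of each type.
\end{lemma}

\begin{proof}
A full-support segment lies in the interior of a simplex with regular vertices, and positive multiples of regular segments are regular. This proves the first claim.

Given an outcome, write $f_m=\sum_l\alpha_{ml}\lim_n f_{d_m}(y^n_{ml})$, where the $\alpha_{ml}$ are convex weights and the $y^n_{ml}\to y_m$ are regular. Fix $\delta\in(0,1)$ and take the segments $(1-\delta)\alpha_{ml}y^n_{ml}$. The remainder of $\mu$ converges to $\delta\mu$, so for large $n$ it can be split into regular segments. Let $n\to\infty$ and then $\delta\to0$. Profit converges by construction. Each type's payoff from a segment is a maximum of uniformly bounded linear functions, so it converges too.
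\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:bounds}]
Under opacity, the platform's strategy reduces to segments $(x_d)$ that sum to $\mu$. Impose $x_d\ge\mu/n$ for large $n$, and apply Kakutani's theorem to segments and responses. Along a subsequence, segments, posteriors and responses converge as $n\to\infty$, and the limit is an equilibrium. The same compactness shows that $V^o$ is attained.

Under any rule, an equilibrium induces an outcome, so its profit lies in $[V^{\min},V^*]$. Suppose the platform uses the untagged algorithm that solves the first problem in \eqref{eq:security}. Labels are independent of the state given the display, so display $d$ meets an average response in $F_d(0)$. The platform thus earns at least $V^s$.
\end{proof}

\subsection*{Proofs for Section \ref{sec:equilibrium} (Equilibrium Algorithms)}

\begin{lemma}[\textbf{Adding a Certificate}]\label{lem:add}
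Suppose a finite rule has an equilibrium, and all of its equilibria have profit below that of a tie-free outcome $O$. Add to the list an algorithm that sends the segments of $O$ to new certified channels. Then $O$ is the unique equilibrium outcome of the new rule.
\end{lemma}

\begin{proof}
The new algorithm earns the profit of $O$ in any equilibrium. The platform's other options are unchanged, because every unlisted algorithm is equivalent to an untagged one. Assigning the beliefs and responses of an old equilibrium to the old channels supports $O$. Suppose some equilibrium puts positive probability on other algorithms. Conditioning on them leaves beliefs at the old channels unchanged. This gives an equilibrium of the old rule with at least the profit of $O$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cert}]
Assign to the blank label the beliefs and responses of an opaque equilibrium with profit $V^o$, and assign correct beliefs to certified channels. If no listed algorithm earns more than $V^o$, the opaque equilibrium persists. Otherwise the best listed algorithm is an equilibrium. The second claim is Lemma \ref{lem:add} applied to opacity.
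\end{proof}

The proof of Theorem \ref{thm:main} uses four further lemmas.

\begin{lemma}[\textbf{Persistence}]\label{lem:persist}
Let the segments $(x_d)$ sum to $\mu$, and let $w\in\R^\Omega$ satisfy $v_d(y)\le w\cdot y$ for all $d,y$. Suppose that whenever $x_d\neq0$ there is $f_d\in F_d(x_d)$ with $f_d\le w$ and $f_d\cdot x_d=w\cdot x_d$. Then $(d,x_d,f_d)_{x_d\ne0}$ is an equilibrium outcome under every rule. Under opacity the equilibrium can be taken skim-proof.
\end{lemma}

\begin{proof}
Let the platform use the untagged algorithm $(x_d)$. Every on-path channel with display $d$ carries a multiple of $x_d$; assign it the response $f_d$.

Consider an off-path channel with display $d$, and let $P$ be its compact convex set of admissible beliefs. Apply Kakutani's theorem on $P\times F_d(0)$ to
\[
(\nu,f)\ \mapsto\ \operatorname*{arg\,max}_{\nu'\in P}\,(f-w)\cdot\nu'\ \times\ F_d(\nu).
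\]
At a fixed point, $(f-w)\cdot\nu'\le(f-w)\cdot\nu\le v_d(\nu)-w\cdot\nu\le0$ for all $\nu'\in P$. Assign this belief and response to the channel.

Any segment $y$ that an algorithm sends to any channel now earns at most $w\cdot y$. No algorithm earns more than $w\cdot\mu$, which $(x_d)$ attains. Under opacity $P$ is the whole simplex, so every response is at most $w$. Equality holds in each state for some on-path display, so $\max_d f_d=w$ and the equilibrium is skim-proof.
\end{proof}

\begin{lemma}[\textbf{Skimming}]\label{lem:skim}
Suppose no equilibrium under opacity is skim-proof. There are $\zeta\in(0,1)$ and a finite set $\mathcal S$ of pairs $(d,\nu)$, with $\nu$ a regular belief for $d$, that have the following property. Let $(x_d)$ be segments with sum $X$, let $g_d\in F_d(0)$, and let $w=\max_d g_d$ coordinatewise. Suppose that
\begin{itemize}
\item[(a)] $|X-\mu|\le\zeta$ and $\sum_d g_d\cdot x_d=w\cdot X$;
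\item[(b)] each $g_d$ is within $\zeta$, in every coordinate, of a point of $\conv\bigcup_{|y-x_d|\le\zeta}F_d(y)$.
\end{itemize}
Then $v_d(\nu)>w\cdot\nu+\zeta$ for some $(d,\nu)\in\mathcal S$.
\end{lemma}

\begin{proof}
Let $\mathcal S_n$ be increasing finite sets whose union contains a dense subset of the regular beliefs for each display. If the lemma is false, there is a counterexample for $\zeta=1/n$ and $\mathcal S_n$ for every $n\ge2$. Take a convergent subsequence. In the limit, $\sum_d x_d=\mu$ and $g_d\in F_d(x_d)$, since $F_d$ has a closed graph and convex values. Also $g_d\le w$ and $\sum_d g_d\cdot x_d=w\cdot\mu$, so $g_d\cdot x_d=w\cdot x_d$ for every $d$. Finally, $v_d(\nu)\le w\cdot\nu$ on $\bigcup_n\mathcal S_n$. By Lemma \ref{lem:responses}, this inequality extends to all regular segments and then to all segments. Lemma \ref{lem:persist} now gives a skim-proof equilibrium, a contradiction.
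\end{proof}

\begin{lemma}[\textbf{Wedge}]\label{lem:wedge}
Suppose no equilibrium under opacity is skim-proof. There are a display $d^\circ$ and regular segments $y^+,y^-$ with $|y^\pm|\le1$ such that
\[
\gamma\equiv v_{d^\circ}(y^+)-v_{d^\circ}(y^-)-M\in(0,1],
\]
where $M=\max\{f\cdot(y^+-y^-): f\in F_{d^\circ}(y),\ y\in\conv\{y^+,y^-\}\}$.
\end{lemma}

\begin{proof}
Take an outcome with profit $V^*$ and at most $|\Omega|$ segments. By changing recommendations, we may assume that its displays are distinct. By \eqref{eq:psi}, $v_{d_m}(y_m)=\psi\cdot y_m$ for each $m$. Let $C_m$ be the set of vectors $f\le\psi$ that equal $\psi$ on the support of $y_m$. If $F_{d_m}(y_m)$ met $C_m$ for every $m$, Lemma \ref{lem:persist} with $w=\psi$ would give a skim-proof equilibrium. So the two sets are disjoint for some $m$. Call its display $d^\circ$ and its segment $y^\circ$, and drop the subscript $d^\circ$.

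Strictly separate the compact convex set $F(y^\circ)$ from the closed convex set $C_m$. We obtain a vector $e$ and $\alpha>0$ such that $e\cdot f\ge e\cdot f'+2\alpha$ for all $f\in F(y^\circ)$ and $f'\in C_m$. Since $C_m$ is unbounded below in coordinates outside the support of $y^\circ$, we have $e\ge0$ in those coordinates. Since $\psi\in C_m$ and $F$ has a closed graph, $y^\circ$ has a convex, relatively open neighborhood in $\R^\Omega_+$ on which every response satisfies $e\cdot f\ge e\cdot\psi+\alpha$. Fix $\delta>0$ such that $y^\circ+\delta e$ lies in this neighborhood.

Choose regular $y_n^+\to y^\circ$ with $v(y_n^+)\to\psi\cdot y^\circ$, and regular $y_n^-\to y^\circ+\delta e$. Let $M_n$ be the corresponding maximum. Using $v(y_n^-)\le\psi\cdot y_n^-$,
\[
\liminf_n\,[v(y_n^+)-v(y_n^-)]\ge-\delta\, e\cdot\psi,
\qquad
\limsup_n M_n\le-\delta(e\cdot\psi+\alpha).
\]
Hence $\gamma>0$ for large $n$. Scale both segments by a common factor so that $|y^\pm|\le1$. Evaluating $M$ at $f=f(y^+)$ gives $\gamma\le f(y^+)\cdot y^--v(y^-)\le1$.
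\end{proof}

The next lemma shows that certified traffic can serve as money.

\begin{lemma}[\textbf{Payments}]\label{lem:pay}
Suppose $V^{\min}<V^*$. There are $V_c\in(0,V^*)$ and $\kappa\in(0,1]$ such that, for every segment $y$ with $|y|\le\kappa$ and every $c\in[-\kappa,\kappa]$, the vector $\mu-y$ can be split into finitely many regular segments, with suitable displays, whose total profit is $V_c+c$.
\end{lemma}

\begin{proof}
Let $G\subset\R^\Omega\times\R$ be the convex cone generated by the points $(y,v_d(y))$ with $y$ regular for $d$. By Lemma \ref{lem:approx}, its projection on $\R^\Omega$ contains a neighborhood of $\mu$, and its section above $\mu$ contains the interval $(V^{\min},V^*)$. Take $V_c$ in this interval. A hyperplane supporting $G$ at $(\mu,V_c)$ would have to be vertical, by the second fact, and cannot be vertical, by the first. So $(\mu,V_c)$ is interior to $G$.
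\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
A skim-proof equilibrium satisfies the hypotheses of Lemma \ref{lem:persist}, which proves part (i). In part (ii), the second assertion follows from the first and Lemma \ref{lem:add}. If $\bar V>V^*$, opacity proves the first assertion. Assume therefore that $\uV<\bar V\le V^*$.

\textit{Step 1: parameters.} Take $(\zeta,\mathcal S)$, $(d^\circ,y^\pm,M,\gamma)$ and $(V_c,\kappa)$ from Lemmas \ref{lem:skim}--\ref{lem:pay}, and write $v^\pm=v_{d^\circ}(y^\pm)$. Make the following choices in order.

\begin{itemize}
\item A regular outcome $L$ with profit $V_L\in(\uV,\bar V)$. It exists by mixing outcomes and applying Lemma \ref{lem:approx}.

\item An integer $Q$ and regular beliefs $\nu_{d,q}$, for $d\in D$ and $q\le Q$, such that
\[
w^p\equiv\max_d\frac1Q\sum_q f_d(\nu_{d,q})\qquad\text{satisfies}\qquad V_p\equiv w^p\cdot\mu<V_L.
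\]
These exist by \eqref{eq:security}, since such averages are dense in $F_d(0)$. Let $\Delta=(V^*-V_p)/2$.

\item A number $s>0$ with
\[
2s\le\min_\omega\mu(\omega),\quad 2s\max_\omega\psi(\omega)\le\Delta,\quad 4s\le\zeta\Delta,\quad V_p+3s<V_L<\bar V-s.
\]
Let $\varepsilon=s^2(V^*-V_c)/4$, so that $0<\varepsilon\le s$.

\item A regular outcome $H$ with profit $V_H\ge\max\{V^*-\varepsilon,V_L\}$. Add its displays and posteriors to $\mathcal S$.

\item Integers $N\ge2$ and $K$ with
\begin{equation}\label{eq:NK}
\frac1{N-1}+\frac1K<\frac{\kappa\varepsilon\gamma}4,\qquad \frac{1+1/\Delta}{K}\le\frac\zeta4 .
\end{equation}

\item A small $\tau>0$. Let $p_{j,k}=\tau^{2(j(K+1)+k)}$ for $0\le j\le N$ and $1\le k\le K$, so that $p_{j,k+1}=\tau^2p_{j,k}$ and $p_{j+1,1}=\tau^4p_{j,K}$. Let
\[
\Lambda=\frac{\log\big(2/(\tau^2p_{N,K})\big)}{\log(1+\tau)},\qquad T=\Big\lceil\frac{\Lambda+1}{\tau}\Big\rceil,\qquad b=\frac{\kappa\varepsilon}{2T}.
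\]
\end{itemize}

Below, $o(1)$ denotes a term that vanishes as $\tau\to0$, uniformly over equilibria, with the earlier choices held fixed.

For $1\le j\le N$, mix $H$ and $L$ with weights $\frac{N-j}{N-1}$ and $\frac{j-1}{N-1}$. This gives a regular outcome with displays $d_m$, segments $y^j_m$ and profit $V_j$; components with zero weight are omitted. We have $V_1=V_H$, $V_N=V_L$ and $0\le V_j-V_{j+1}\le1/(N-1)$.

\textit{Step 2: the rule.} Channels and algorithms are grouped into levels $0,\dots,N$.

Level $0$ has a \emph{main channel} $(d,k,q)$ for each $d\in D$, $k\le K$ and $q\le Q$, with display $d$ and label $(k,q)$. Under an unlisted algorithm, the label $(k,q)$ is drawn uniformly. Each level $j\ge1$ has main channels $(m,k,q)$ with display $d_m$, and \emph{side channels} $1,\dots,T$ with display $d^\circ$. Each of these has its own label. We call $k$ the \emph{block} of a main channel.

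To \emph{seed} level $j\ge1$ is to send $\tau y^j_m/(KQ)$ to each of its main channels $(m,k,q)$ and $\tau b\,y^+$ to each of its side channels. To \emph{dilute} level $j$ is to send $p_{j,k}\nu_{d,q}$ to each of its main channels with display $d$, block $k$ and index $q$. Seeding and dilution involve total mass $O(\tau)$, with a constant that does not depend on $T$.

We describe a listed algorithm by the segments that it sends to channels. Every segment described as certified goes to a channel that no other algorithm reaches.

The algorithms of level $0$ are the unlisted algorithms, together with one listed algorithm for each $(d,\nu)\in\mathcal S$ and each map $\xi:\Omega\to D$. This listed algorithm
\begin{itemize}
\item certifies the segment $s\nu$ with display $d$;
\item sends $(1-s^2)\mu-s\nu$ to the main channels of level $0$, using display $\xi(\omega)$ in state $\omega$ and a uniform label $(k,q)$;
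\item seeds level $1$;
\item certifies what remains, in regular segments with total profit $s^2V_c$.
\end{itemize}

Level $j\ge1$ has $T$ listed algorithms. For $1\le i\le T$, algorithm $(j,i)$
\begin{itemize}
\item sends $(1-\varepsilon)y^j_m/(KQ)$ to each main channel $(m,k,q)$ of level $j$;
\item sends $by^-$ to side channel $i$ of level $j$, and $by^+$ to each of its side channels $i'>i$;
\item dilutes every level below $j$, and seeds level $j+1$ if $j<N$;
\item certifies what remains, in regular segments with total profit $\varepsilon V_c+(i-1)b(v^+-\gamma/2)$.
\end{itemize}

For small $\tau$, the last item in each list is feasible by Lemma \ref{lem:pay}, scaled by $s^2$ and by $\varepsilon$ respectively. Indeed, the side channels use mass at most $Tb=\kappa\varepsilon/2$, and $|(i-1)b(v^+-\gamma/2)|\le\kappa\varepsilon/2$. Certified segments are regular, so they earn the stated amounts in every equilibrium, on or off path.

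\textit{Step 3: only algorithm $(N,T)$ is used.} Fix an equilibrium with profit $W$. Let $\sigma_l$ be the probability of level $l$, and let $j$ be the lowest level with $\sigma_j>0$. Put
\[
r_k=p_{j,k}\,\frac{1-\sigma_j}{\sigma_j}.
\]
Call block $k$ of level $j$ \emph{intact} if $r_k\le\tau$ and \emph{discredited} if $r_k\ge1/\tau$. Since $r_{k+1}=\tau^2r_k$, at most one block is neither.

If $j=0$, let $x_d$ be the expected segment sent with display $d$ to the main channels of level $0$, conditional on a level-$0$ algorithm being used. A main channel of level $j$ with display $d$, block $k$ and index $q$ then carries a positive multiple of
\begin{equation}\label{eq:mix}
x+KQ\,r_k\,\nu_{d,q},
\end{equation}
where $x=x_d$ if $j=0$ and $x=(1-\varepsilon)y^j_m$ if $j\ge1$. Level $j$ receives no seeds, because no lower level is used.

In a discredited block, the response is therefore within $o(1)$ of $f_d(\nu_{d,q})$. Traffic $Y$ that is spread evenly over the indices $q$ of such a block earns at most $(w^p+o(1))\cdot Y$, whatever displays it is shown. In an intact block with $j\ge1$, the response is within $o(1)$ of $f_{d_m}(y^j_m)$.

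\underline{Claim 1}: $\sigma_j\ge\tau p_{j,K}/2$.

Suppose every block is discredited. Then $\sigma_j<1$. An algorithm of level $j$ earns at most $V_p+o(1)$ on the main channels of that level, and its other traffic has mass at most $2s$. Hence $W\le V_p+2s+o(1)$.

Let $J>j$ be the highest level used. It is not diluted, so its main channels carry exact multiples of the $y^J_m$. Hence $W\ge(1-\varepsilon)V_J\ge V_L-s$. For small $\tau$ this contradicts $V_p+3s<V_L$. So some block is not discredited, and therefore $r_K<1/\tau$. Rearranging gives the claim.

\underline{Claim 2}: If $j=0$ and $\varphi$ is the conditional probability that the level-$0$ algorithm is listed, then
\begin{equation}\label{eq:level0}
W\le V^*-4\varphi\varepsilon-\chi\Delta+1/K+o(1),
\end{equation}
where $\chi$ is the fraction of blocks that are discredited.

Let $X=\sum_d x_d$. Then $X\le\mu$ and $|\mu-X|\le2s$, so
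\[
\psi\cdot X\ge V^*-\Delta=V_p+\Delta\ge w^p\cdot X+\Delta.
\]
Each block receives a share $1/K$ of $X$. By \eqref{eq:psi} and \eqref{eq:mix}, an intact block earns at most $(\psi\cdot X+o(1))/K$. A discredited block earns at most $(\psi\cdot X-\Delta+o(1))/K$. The remaining block, if there is one, earns at most $1/K$. The main channels thus earn at most $\psi\cdot X-\chi\Delta+1/K+o(1)$.

A listed algorithm earns in addition at most
\[
s\,\psi\cdot\nu+s^2V_c+o(1)=\psi\cdot(s\nu+s^2\mu)-4\varepsilon+o(1).
\]
Conditional on level $0$, the expectation of the segment $s\nu+s^2\mu$, counted as zero for unlisted algorithms, is $\mu-X$. Every algorithm that is used earns $W$, so averaging gives \eqref{eq:level0}.

\underline{Claim 3}: No unlisted algorithm is used.

Suppose one is, so that $j=0$. Let $g_d$ be the average response over the $KQ$ main channels of level $0$ with display $d$, and let $w=\max_d g_d$. Then $W=w\cdot\mu$. Every level-$0$ algorithm that is used must choose the best display in each state on these channels, so $\sum_d g_d\cdot x_d=w\cdot X$.

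The listed algorithm with pair $(d,\nu)$ and the best map $\xi$ earns at least $W+s(v_d(\nu)-w\cdot\nu)-s^2$. Therefore
\begin{equation}\label{eq:noskim}
v_d(\nu)\le w\cdot\nu+s\qquad\text{for all }(d,\nu)\in\mathcal S.
\end{equation}
Summing over the segments of $H$ gives $W\ge V_H-s\ge V^*-2s$. By \eqref{eq:level0}, $\chi\Delta\le2s+1/K+o(1)$. By the choice of $s$ and \eqref{eq:NK}, the fraction of blocks that are not intact is at most
\[
\chi+1/K\le\zeta/2+\zeta/4+o(1)<\zeta.
\]
So $g_d$ is within $\zeta$, in every coordinate, of the average response over intact blocks. By \eqref{eq:mix}, those responses belong to sets $F_d(y)$ with $|y-x_d|\le KQ\tau\le\zeta$. Also $|X-\mu|\le2s\le\zeta$. Lemma \ref{lem:skim} applies, and its conclusion contradicts \eqref{eq:noskim}.

\underline{Claim 4}: If $j\ge1$, the only algorithm of level $j$ that is used is $(j,T)$.

Let $i$ be the smallest index such that $(j,i)$ is used, and suppose $i<T$. Side channel $i$ is reached only by algorithms $(j,i')$ with $i'\le i$ and by seeds from level $j-1$. It therefore carries a multiple of $y^-$. Side channel $i+1$ carries a nonzero nonnegative combination of $y^+$ and $y^-$; let $f$ be its response. Algorithms $(j,i)$ and $(j,i+1)$ differ only on these two channels and in their certified traffic. Switching from the first to the second gains
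\begin{equation}\label{eq:step}
b\big[-v^--f\cdot(y^+-y^-)+v^+-\gamma/2\big]\ \ge\ b\big[v^+-v^--M-\gamma/2\big]=b\gamma/2>0,
\end{equation}
a contradiction.

\underline{Claim 5}: If $j<N$, then
\begin{equation}\label{eq:next}
W\ge(1-\varepsilon)V_{j+1}+\varepsilon V_c+\frac{\kappa\varepsilon}2v^+-o(1).
\end{equation}

We show that algorithm $(j+1,1)$ earns this much. By Claim 3, every algorithm of level $j$ that is used seeds level $j+1$. By Claim 1, $\tau\sigma_j\ge\tau^2p_{j,K}/2$. Each main channel $(m,k,q)$ of level $j+1$ thus receives at least $\tau^2p_{j,K}/(2KQ)$ times $y^{j+1}_m$, and dilution of mass at most $p_{j+1,1}=\tau^4p_{j,K}$. Its response is within $o(1)$ of $f_{d_m}(y^{j+1}_m)$. So $(j+1,1)$ earns $(1-\varepsilon)V_{j+1}-o(1)$ on these channels.

Let $\pi_i$ be the probability of algorithm $(j+1,i)$, and let $S_i=\tau\sigma_j+\sum_{i'<i}\pi_{i'}$. Side channel $i$ of level $j+1$ carries $b(S_iy^++\pi_iy^-)$. Call it \emph{disturbed} if $\pi_i>\tau S_i$, in which case $S_{i+1}>(1+\tau)S_i$. Since $S_1\ge\tau^2p_{N,K}/2$ and $S_{T+1}\le1$, at most $\Lambda$ side channels are disturbed. At every other side channel, the response is within $o(1)$ of $f_{d^\circ}(y^+)$.

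Algorithm $(j+1,1)$ sends $by^+$ to at least $T-1-\Lambda\ge(1-\tau)T$ undisturbed channels, and earns at least $\frac{\kappa\varepsilon}2v^+-o(1)$ there. Its certified traffic earns $\varepsilon V_c$, and all its other earnings are nonnegative. This proves \eqref{eq:next}.

\underline{Claim 6}: $j=N$.

Suppose $j=0$. By Claim 3, $\varphi=1$. Since $1/K\le\varepsilon$ by \eqref{eq:NK}, inequality \eqref{eq:level0} gives $W\le V^*-3\varepsilon+o(1)$. But \eqref{eq:next} gives $W\ge(1-\varepsilon)V_H-o(1)\ge V^*-2\varepsilon-o(1)$, a contradiction.

Suppose $1\le j<N$. By Claim 4, $W$ is the profit of $(j,T)$. Each intact block earns $((1-\varepsilon)V_j+o(1))/K$. Each discredited block earns no more, up to $o(1)/K$, because $V_p<V_j$. The remaining block earns at most $1/K$. The last side channel, the seeds and the dilution together earn $o(1)$. Adding the certified traffic,
\[
W\le(1-\varepsilon)V_j+\frac1K+\varepsilon V_c+\frac{\kappa\varepsilon}2\Big(v^+-\frac\gamma2\Big)+o(1).
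\]
Together with \eqref{eq:next}, this gives $\kappa\varepsilon\gamma/4\le1/(N-1)+1/K+o(1)$, which contradicts \eqref{eq:NK} for small $\tau$.

By Claims 4 and 6, for small $\tau$ every equilibrium puts probability one on $(N,T)$. Its profit is at most $(1-\varepsilon)V_L+\varepsilon\le V_L+s<\bar V$.

\textit{Step 4: existence.} Let the platform use $(N,T)$. Every main channel is on path. Those of level $N$ carry multiples of the $y^N_m$, and those of lower levels carry multiples of the $\nu_{d,q}$. Assign the posterior of $y^-$ to every side channel. This is correct at the one side channel that is on path, and admissible at the others, because algorithm $(l,i)$ induces it at side channel $i$ of level $l$.

Algorithm $(N,T)$ earns at least $(1-\varepsilon)V_L\ge V_L-s$. Any algorithm of a lower level earns at most $V_p+2s<V_L-s$. By the calculation in \eqref{eq:step}, each $(N,i)$ with $i<T$ earns less than $(N,i+1)$. So $(N,T)$ is optimal.
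\end{proof}

\subsection*{Proofs for Section \ref{sec:right} (The Right Kind of Transparency)}

\begin{proof}[Proof of Corollary \ref{cor:optimal}]
Lemma \ref{lem:bounds} gives the upper bound, and also shows that $\uV\le V^o<V^*$. Take any outcome with profit at least $\uV$. Mixing it with a small weight on an outcome with profit $V^*$ raises its profit strictly above $\uV$. Approximate the mixture by a regular outcome, using Lemma \ref{lem:approx}, and apply Theorem \ref{thm:main}(ii).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:noisy}]
By condition (i), a belief that is sufficiently concentrated on one state remains concentrated on it after every signal history. Two facts follow. First, at all beliefs near state $\omega$, every consumer buys the best product for $\omega$ if it is prominent. Second, at all beliefs near $\omega_B$, every consumer who is not captive buys $B$, whichever product is prominent.

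When product $i$ is prominent, every response is at least $hk_i$ in every state. By the second fact, one response equals $hk_i$ in every state. So $V^s=\max_i hk_i=h$.

An opaque equilibrium with profit $1$ has $w\equiv1$ and is skim-proof. Conversely, by the first fact, $v_d(\nu)=1$ for a display $d$ with $A$ prominent and a full-support belief $\nu$ near $\omega_A$. Skim-proofness requires $w\cdot\nu\ge1$. Since $w\le1$, this forces $w\equiv1$.

Now consider the outcome that separates the states and makes the best product prominent in each. By the first fact it is tie-free, and it is the first best. Moving a small mass of state $\omega_A$ into the segment of state $\omega_B$ makes those consumers buy $B$, which lowers profit. Hence $V^{\min}<V^{fb}$. If also $h<V^{fb}$, then $\uV<V^{fb}$, and Theorem \ref{thm:main}(ii) applies whenever $V^o<1$. If $h>V^{fb}$, Lemma \ref{lem:bounds} rules out the first best.
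\end{proof}

\begin{proof}[Proof of Remark \ref{rem:bjs}]
List first the state $0$, in which $B$ is better. By Lemma 1 of BJS, the responses when $A$ and $B$ are prominent are respectively
\[
\big(h+(1-h)(1-r)\alpha,\ \ h+(1-h)(r+(1-r)\alpha)\big)\qquad\text{and}\qquad(1-h)\big((1-r)\beta,\ \beta\big).
\]
Here $\alpha$ switches from $0$ to $1$ at belief $\theta_A$, and $\beta$ switches from $0$ to $1$ at a belief $\theta_B\in(\theta_A,1)$. Any value in $[0,1]$ is possible at the thresholds.

The response to $A$ with $\alpha=1$ is the largest response in both states. So when $\mu_1\ge\theta_A$, always making $A$ prominent, with $\alpha=1$, is a skim-proof equilibrium.

Let $\mu_1<\theta_A$. In any opaque equilibrium, some on-path display has a belief below $\theta_A$. It is shown in state $0$ and earns at most $h$ there, so $w(0)=h$. This forces $\alpha=0$ and $(1-h)\beta\le h/(1-r)$ at every display. BJS assume $h/(1-h)<1-r$, which implies $h/(1-r)\le h+(1-h)r$. Hence $w(1)=h+(1-h)r<1$, and skimming state $1$ is profitable. Moreover $V^o=h+(1-h)r\mu_1$, which equals $V^s$ by \eqref{eq:security}. Since $V^s\le\uV\le V^o$, all three coincide. The first best is tie-free and has profit $\mu_1$, which exceeds $\uV$ exactly when $\mu_1>h/(1-r(1-h))$.
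\end{proof}

\end{document}
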